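\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Ge}{\Gamma_{\tilde e}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}
\title{Selectron Pairs at Threshold in $e^-e^-$ Scattering:\\
the Line Shape through Order $\delta^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the inclusive threshold line shape for right selectron pairs in
$e^-e^-$ scattering through relative order $\delta^{3/2}$, where
$\delta\sim\alpha\sim\Gamma_{\tilde e}/m_{\tilde e}\sim\beta^2$. This is two
orders in $\delta^{1/2}$ beyond the existing threshold analyses. Apart from a
normalization and a linear background, the result is explicit for arbitrary
neutralino mixing. The charge of the pair lowers the soft-photon exponent by
$4\alpha/\pi$. A fit that omits this effect and double Coulomb exchange
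underestimates the selectron mass, by about 17~MeV in a reference scan.
\end{abstract}

\section{Introduction}

Precise sparticle masses would be the starting point for any reconstruction of
supersymmetry breaking at a linear collider. For the right selectron the
$e^-e^-$ mode is especially suitable, because the pair is produced in an S wave
and the cross section rises linearly with the velocity $\beta$.
Bl\"ochinger, Fraas and Mayer \cite{BFM} folded the Born cross section with
initial state radiation (ISR) and beamstrahlung and found a statistical error
below 100~MeV. Feng and Peskin \cite{FP} included the width and obtained 30~MeV
from a two-point scan with 10~fb$^{-1}$; see also \cite{BFMP}.

The most complete threshold predictions known to us are those of Freitas et
al.\ \cite{FMZ1,FMZ2}. They combine the tree-level four-fermion process with
single Coulomb exchange and ISR structure functions. The one-loop corrections
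of \cite{FMZ2} are for on-shell selectrons and are applied in the continuum.
With $m\equiv m_{\tilde e_R}$ and the counting
\begin{equation}
\delta\sim\alpha\sim\Ge/m\sim|\beta|^2 ,
\end{equation}
the threshold predictions are complete through relative order $\delta^{1/2}$.
Here we derive the line shape through $\delta^{3/2}$.

The methods are taken from other processes. We use the effective theory for
unstable particles \cite{BCSZ}, which was applied to $W$ pairs in
\cite{BFSSZ,ABFS}. Our Coulomb and vacuum polarization terms parallel those of
\cite{ABFS}. The factorization of soft radiation from a charged pair, and the
resulting exponent, are the abelian case of results for squarks
\cite{BFS,FSW,BPSW}. Absorptive parts of production coefficients were worked
out for top quarks in \cite{HR}. What is new is the line shape of the present
process at this order. This includes its absorptive phase, the treatment of the
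identical decay products, and the consequences for the mass measurement.

\section{Line Shape at Threshold}

We assume conserved R parity, no selectron mixing, and the decays
$\tilde e_R\to e\tilde\chi^0_i$. The neutralinos have masses $m_j\geq0$ and
mixing matrix $N$ in the basis $(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$.
Their couplings are
\begin{equation}
\mathcal L=-y_j\,\tilde e_R^*\,\bar\chi_jP_Re+\mbox{h.c.},\qquad
y_j=\sqrt2\,g'N_{j1}.
\end{equation}
The Born cross section for $e_R^-e_R^-\to\tilde e_R^-\tilde e_R^-$ is
$\beta f(s,m^2)$ with \cite{Peskin}
\begin{equation}\label{born}
f(s,m^2)=\frac1{32\pi}\int_0^1 d\cos\theta\,|F(t)+F(u)|^2,\qquad
F(t)=\sum_j\frac{y_j^2m_j}{m_j^2-t},
\end{equation}
where $t,u=m^2-\frac s2(1\mp\beta\cos\theta)$. The function $f$ is even in
$\beta$ and hence analytic at threshold. When we continue it to complex $m^2$,
only the $y_j$ are conjugated in (\ref{born}).

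We require that $F(-m^2)$ is not accidentally small and that no other threshold
lies in the scan range. We also require $|E|,\Ge\ll m-m_i$ for the open decay
channels, where $E=\sqrt s-2m$. The $Z$ and Higgs masses are counted as of
order $m$.

Let $\bar m^2=m^2-im\Ge$ be the complex pole and
\begin{equation}
w=\sqrt{4\bar m^2/s-1},\qquad \Re\,w>0 ,
\end{equation}
so that $w\to-i\beta$ for stable selectrons above threshold. The inclusive
cross section for final states containing sparticles is then
\begin{align}
\sigma_{ee}(s)&=\frac{(1+P_{e_1})(1+P_{e_2})}4\int dx\,L(x)\,\hat\sigma(xs),
\label{conv}\\
\hat\sigma(s)&=C\;\Im\left[(1+i\phi)\,f(s,\bar m^2)\,g(w)\right]+b_0+b_1E .
\label{main}
\end{align}
Here $P_{e_1},P_{e_2}$ are the beam polarizations. The function $L(x)$ is the
beam spectrum folded with the usual ISR function of $e^+e^-$ annihilation
\cite{SJ}, whose soft exponent is
\begin{equation}
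\eta_0=\frac{2\alpha}\pi\Big(\ln\frac s{m_e^2}-1\Big).
\end{equation}
Through relative order $\delta^{3/2}$ we find
\begin{align}
g(w)={}&-w+\alpha\ln w
+\left\{\frac{\pi^2\alpha^2}{12\,w}+\frac{8\alpha}\pi\,w\ln w\right\}\nonumber\\
&+\left\{-\frac{\zeta(3)\alpha^3}{4w^2}-\alpha w^2\ln w
-\frac{4\alpha^2}\pi\ln w\,(\ln w+2-2\ln2)
+\frac{\alpha^2R}{3\pi}\ln^2\frac{2mw}{q_0}\right\}.\label{g}
\end{align}
The two braces are of relative order $\delta$ and $\delta^{3/2}$. The coupling
$\alpha$ is the effective charge at a spacelike momentum $q_0\sim2m|w|$, and
$R=20/3$ for three leptons and five light quarks. The phase $\phi=O(\alpha)$ is
given in (\ref{phi}).

We do not calculate the real constants $C=1+O(\alpha)$, $b_0$ and $b_1$. The
first is the normalization of the fit. The other two describe non-resonant
production from all helicity states and can be fitted together with the
background below threshold. The next three sections derive
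(\ref{conv})--(\ref{g}).

\section{Decay and Rescattering}

We use the following result of \cite{BCSZ,BFSSZ}. Order by order in $\delta$,
the forward scattering amplitude is a sum of two parts. In the first, local
operators create and annihilate a non-relativistic pair. The second consists of
local four-electron operators and is a power series in $E$. Hard momenta enter
only through the pole mass and the complex coefficients of the operators. We
call a term regular if it is analytic in $s$ at threshold.

The second part begins at relative order $\alpha/\beta\sim\delta^{1/2}$ and
gives $b_0+b_1E$. In the first part each Coulomb photon costs
$\alpha/\beta\sim\delta^{1/2}$. A hard or soft loop, a relativistic correction
and an absorptive part each cost $\delta$. We therefore need up to three
Coulomb photons alone, and each correction of order $\delta$ together with at
most one Coulomb photon.

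Hard loops multiply the leading production operator by a constant. Keeping only
the cuts that contain sparticles, we write their effect as $C(1+i\phi)$. Lorentz
invariance fixes the kinetic terms in terms of $\bar m$, and the Ward identity
fixes the charge. The remaining factor is thus the singular part for stable
selectrons, continued to $m\to\bar m$.

One point is special to this process. Both selectrons decay into the same two
particles, so the electron of one decay can be paired with the neutralino of
the other. The corresponding $e\tilde\chi e\tilde\chi$ box in
$\tilde e\tilde e\to\tilde e\tilde e$ has a region where all four lines are
nearly on shell. By power counting it could produce a potential $\alpha^2/q^2$
at momentum transfer $q$, and hence a term of order $\delta^{3/2}$.

To see that it does not, let $\ell^0$ and $\ell_r$ be the deviations of the
electron energy and radial momentum from their values in the decay at rest. The
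electron and neutralino propagators become proportional to
\begin{equation}
\frac1{\ell_++a_n+i0},\qquad\frac1{\ell_-+a'_n+i0},\qquad
\ell_+=\ell^0-\ell_r,\quad \ell_-=-\ell^0-v_\chi\ell_r .
\end{equation}
Here $v_\chi$ is the neutralino velocity, and $a_n,a'_n$ are linear in the
small external momenta. Since $1+v_\chi\neq0$, we may integrate over $\ell_+$
and $\ell_-$ independently. All poles lie in the lower half planes, so the
integral vanishes as soon as there are two propagators of the same kind.
Further terms of the expansion only add polynomial numerators or raise the
order of the poles, and give local terms. The same argument applies to photons
attached to the decay electron. The exchange interference of the four-fermion
amplitude therefore cancels, at this order, against the other cuts of the box.
This is an instance of the inclusive cancellations found in \cite{FKM,MY}.

We now turn to stable selectrons. The Coulomb Green function at the origin is
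given in eq.~(9) of \cite{ABFS}. Reversing the sign of the potential and
dividing by $m^2/4\pi$, it reads up to a constant
\begin{equation}\label{coul}
g_C=-w+\alpha\Big[\ln w+\psi\Big(1+\frac\alpha{2w}\Big)+\gamma_E\Big]
=-w+\alpha\ln w-\alpha\sum_{k\geq1}\zeta(k+1)\Big(\!-\frac\alpha{2w}\Big)^{k}.
\end{equation}
The series converges for $|w|>\alpha/2$. Its terms $k=1,2$ appear in (\ref{g}).
As a check, $\Im\,g_C=\pi\alpha/(e^{\pi\alpha/\beta}-1)$ for $w=-i\beta$, which
is $\beta$ times the Gamow factor.

The corrections to single exchange follow from unitarity. A vector boson of
mass $\lambda$ and strength $\alpha_\lambda$ gives the elastic amplitude
\begin{equation}
4\pi\alpha_\lambda\left[\frac{s-u}{t-\lambda^2}+\frac{s-t}{u-\lambda^2}\right],
\qquad s-u=s(1+\beta^2)+t .
\end{equation}
For identical particles the S-wave phase shift is $\beta/32\pi$ times the
angular average. Neglecting $\lambda^2/s$ in the prefactor, it equals
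\begin{equation}
-\frac{\alpha_\lambda(1+\beta^2)}{4\beta}\ln\Big(1+\frac{s\beta^2}{\lambda^2}\Big)
+\beta\times\mbox{regular}.
\end{equation}
By Watson's theorem this is the imaginary part that rescattering gives to the
relative one-loop correction of the production amplitude. That correction has
no singularity near threshold on the physical sheet other than the cut. Up to
regular terms it is therefore
\begin{equation}\label{watson}
-\frac{i\alpha_\lambda(1+\beta^2)}{2\beta}
\ln\Big(1-\frac{i\sqrt s\,\beta}\lambda\Big)+i\beta\times\mbox{regular}.
\end{equation}
The last term, which contains all contact interactions, is a pure phase. The D
wave enters the rate only at relative order $\beta^4$. Twice the real part of
(\ref{watson}) changes the cross section by
$-\alpha_\lambda f(1+\beta^2)\arctan(\sqrt s\beta/\lambda)$, which corresponds
to
\begin{equation}\label{yuk}
\Delta g=\alpha_\lambda(1-w^2)\ln(1+\sqrt s\,w/\lambda).
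\end{equation}

For the photon, $\lambda\to0$ gives $\alpha(1-w^2)\ln w$ plus a regular term.
This supplies the term $-\alpha w^2\ln w$ of (\ref{g}). For $Z$ or Higgs
exchange the logarithm can be expanded in $w$, and the prefactor is immaterial.
The linear term renormalizes $C$, the quadratic term is regular, and the cubic
term is of relative order $\delta^2$.

Vacuum polarization is a superposition of exchanges (\ref{yuk}) with
$d\alpha_\lambda=(\alpha^2/3\pi)R(\lambda^2)\,d\lambda^2/\lambda^2$, where
$R(\lambda^2)$ is the usual cross section ratio including leptons. The same
measure gives $\alpha(q)-\alpha(0)=\int d\alpha_\lambda\,q^2/(q^2+\lambda^2)$.
The difference
\[
\frac2\pi\arctan\frac q\lambda-\frac{q^2}{q^2+\lambda^2}
\]
is odd under $\lambda\to q^2/\lambda$ and vanishes at both ends. For light
fermions the Coulomb term of $\Im\,g$ thus becomes $-\frac\pi2\alpha(2m\beta)$.
With $\alpha(q)=\alpha+(\alpha^2R/3\pi)\ln(q^2/q_0^2)$, this is the imaginary
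part of $\alpha\ln w$ plus the last term of (\ref{g}). Quark mass effects can
be restored by keeping the integral over $\lambda$.

\section{Soft Photons}

Photons of energy $\omega\sim m\delta$ see the pair through its multipoles.
Because the two selectrons have equal charges and masses, the dipole coupling
cancels. The leading coupling is that of a charge $-2e$ at rest. It does not
act on the relative coordinate and so commutes with the Coulomb interaction.
The next couplings are suppressed by $\beta^2$ and contribute at order
$\alpha\beta^2\sim\delta^2$.

The photons are therefore emitted by a classical current and follow a Poisson
distribution with spectrum $\eta\,d\omega/\omega$ \cite{YFS}. They affect the
pair only by removing energy, as in \cite{BFS,FSW}. A charge at rest has no
transverse current, so for beams of velocity $v$
\begin{equation}
\eta=\frac\alpha{2\pi}\int_{-1}^1dc\;v^2(1-c^2)
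\left[\frac1{1-vc}\mp\frac1{1+vc}\right]^2 .
\end{equation}
The upper sign holds for $e^-e^-$. The lower sign holds for $e^+e^-$ and gives
$\eta_0$. The difference has no collinear singularity:
\begin{equation}\label{eps}
\epsilon\equiv\eta-\eta_0=-\frac{2\alpha}\pi\int_{-1}^1dc\,
\frac{v^2(1-c^2)}{1-v^2c^2}\;\stackrel{v\to1}{\longrightarrow}\;-\frac{4\alpha}\pi .
\end{equation}
The exponent for $e^-e^-$ is thus $(2\alpha/\pi)[\ln(s/m_e^2)-3]$. Collinear
radiation depends on one beam at a time and is the same in both modes.

The total radiated energy $mz$ is distributed as
$W_\eta(z)=z^{\eta-1}/\Gamma(\eta)$, up to a constant factor, and shifts $w^2$
to $w^2+z$. These kernels obey $W_\eta=W_{\eta_0}*W_\epsilon$. The first factor
is part of $L(x)$, and the second belongs in $\hat\sigma$. With
$\Psi_p(w)=\Gamma(-p)\,w^{2p}$, Euler's beta integral gives
\begin{equation}\label{shift}
\int_0^\infty dz\,W_\epsilon(z)\,\Psi_p\big(\sqrt{w^2+z}\,\big)=\Psi_{p+\epsilon}(w).
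\end{equation}
This is understood by analytic continuation in $p$ and $\epsilon$. A change of
the kernel at large $z$ only adds regular terms.

Up to polynomials in $w^2$ we have $\ln w=-\frac12\Psi_0$ and
$w^2\ln w=\frac12\Psi_1$. Applying (\ref{shift}) to (\ref{coul}) and to the
photon term of (\ref{yuk}) then yields
\begin{equation}\label{resum}
g\;\propto\;\frac{\Psi_{1/2+\epsilon}}{2\sqrt\pi}
-\frac\alpha2\big(\Psi_\epsilon+\Psi_{1+\epsilon}\big)
-\alpha\sum_{k\geq1}\frac{\zeta(k+1)}{\Gamma(k/2)}
\Big(\!-\frac\alpha2\Big)^k\Psi_{\epsilon-k/2},
\end{equation}
to which the vacuum polarization term is added. Equation (\ref{resum}) sums the
Coulomb and soft photons to all orders. Replacing $\epsilon$ by $\eta$ also
performs the ISR convolution at leading power.

We absorb the factor
$\Gamma(-\frac12-\epsilon)/\Gamma(-\frac12)\simeq1-\epsilon(2-\gamma_E-2\ln2)$
into $C$. To first order in $\epsilon$ the result is
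\begin{equation}
-w\to-w\,(1+2\epsilon\ln w),\qquad
\ln w\to\ln w+\epsilon\ln w\,(\ln w+2-2\ln2).
\end{equation}
With (\ref{eps}) these are the two remaining terms of (\ref{g}).

\section{Absorptive Phase}

Since $\phi$ is a constant, it can be fixed wherever it is simplest. For
$-E\gg\Ge$ the cross section at order $\alpha^3$ is that of the tree-level
process $e_Re_R\to\tilde e_R\,e\,\tilde\chi_i^0$. In terms of the squared
invariant mass $s_2$ of $e\tilde\chi_i^0$ it has the form
\begin{equation}\label{three}
\sigma_3=\frac2\pi\int^{(\sqrt s-m)^2}\!ds_2\,
\frac{\beta(s_2)\,h(s,s_2)}{(m^2-s_2)^2},
\end{equation}
where $\sqrt s\,\beta(s_2)/2$ is the selectron momentum and
\begin{equation}\label{h}
h=\sum_i\frac{|y_i|^2(s_2-m_i^2)^2}{16\pi s_2}\,\hat f(s,m^2,s_2)
\left[1+(s_2-m^2)I_i+O\big((s_2-m^2)^2\big)\right].
\end{equation}
The function $\hat f$ is (\ref{born}) for unequal selectron masses and is
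symmetric in them. The coefficient $I_i$ is the interference with the diagrams
that have no pole at $s_2=m^2$.

The singularity of $\sigma_3$ at threshold arises when the pole meets the end
point. The non-analytic part of $\int_0dz\,\sqrt z/(z+z_0)$ is $-\pi\sqrt{z_0}$.
Differentiating with respect to the position of the pole, we find that the
singular part of (\ref{three}) is $2\,\partial_{s_2}(|\beta(s_2)|\,h)$ at
$s_2=m^2$.

At the same order (\ref{main}) gives $m\Ge\,\partial_{m^2}(fw)-\phi fw$. We
equate the two expressions and use $h(s,m^2)=m\Ge f$. The derivatives of $w$
and $f$ cancel against those of $|\beta|$ and $\hat f$ by the symmetry in the
two masses. This leaves
\begin{equation}\label{phi}
\phi=-2m\sum_{m_i<m}\Gamma_i\left[\frac{D_i}{m^2\Delta_i}+I_i\right],\qquad
\Gamma_i=\frac{|y_i|^2\Delta_i^2}{16\pi m^3},
\end{equation}
with $D_i=m^2+m_i^2$ and $\Delta_i=m^2-m_i^2$.

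We need $I_i$ only at threshold. Let $p_1,p_2$ be the beam momenta,
$p=(p_1+p_2)/2$ the selectron momentum, and $k_e$ and $k_\chi=p-k_e$ the other
final momenta. If $c$ is the cosine of the angle between $\vec k_e$ and
$\vec p_1$, then
\begin{gather}
Q^2\equiv-(p_1-k_e)^2=\Delta_i(1-c),\qquad (p_{1,2}-p)^2-m_j^2=-D_j,\nonumber\\
(p+k_\chi)^2=2D_i,\qquad (p_2-k_\chi)^2-m^2=-(D_i+Q^2).
\end{gather}
With $t_W=\tan\theta_W$ we define $F=F(-m^2)$ and
\begin{equation}
K=\sum_j\frac{|y_j|^2}{D_j},\qquad
G=\frac{e^2}{Q^2}+\frac{e^2t_W^2}{Q^2+m_Z^2},\qquad
Z_{ij}=\frac{e\,(N_{i3}N_{j3}^*-N_{i4}N_{j4}^*)}{\sin2\theta_W}.
\end{equation}
The neutralino current that couples to the $Z$ is
$\bar\chi_i\gamma^\mu(Z_{ij}P_L-Z_{ij}^*P_R)\chi_j$, and the $Z$ charge of
$e_R$ and $\tilde e_R$ is $e\,t_W$.

Write $X\otimes Y=(\bar u_eXu_1)(\bar u_\chi Yu_2)$. The amplitude is
$T-(1\leftrightarrow2)$ with
\begin{align}
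T={}&\frac{y_i^*F}{2(s_2-m^2)}\,\gamma_\mu\otimes\gamma^\mu
+\frac{y_iK}{D_i+Q^2}\,\slashed p\otimes1
-y_iG\left[\frac{\gamma_\mu\otimes(2\slashed p-\slashed k_e)\gamma^\mu}{2D_i}
-\frac{2\,\slashed p\otimes1}{D_i+Q^2}\right]\nonumber\\
&-\frac{e\,t_W}{Q^2+m_Z^2}\sum_j\frac{y_j}{D_j}\,
\gamma_\mu\otimes\gamma^\mu\big(Z_{ij}\slashed p+Z_{ij}^*m_j\big).\label{T}
\end{align}
The first term is the resonant diagram after a Fierz transformation, and the
second is its crossed counterpart. The bracket describes $\gamma$ and $Z$
exchange with the electron and selectron lines. The last term is $Z$ exchange
with the neutralino line.

For right-handed electrons
$\gamma_\mu\otimes\gamma^\mu=2(\bar u_\chi v_e)(\bar v_1u_2)$, which is
antisymmetric in $1\leftrightarrow2$. The spin-summed interference of
$X\otimes Y$ with this structure, divided by the square of the latter, is
\begin{equation}
\langle X\otimes Y\rangle=\frac1{8m^2\Delta_i}\,
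\mathrm{Tr}\big[P_L\slashed k_e(\slashed k_\chi+m_i)\,Y\slashed p_2\slashed p_1X\big].
\end{equation}
The traces give $\langle\gamma_\mu\otimes\gamma^\mu\rangle=1$,
$\langle\gamma_\mu\otimes\slashed k_e\gamma^\mu\rangle=0$ and
\begin{equation}
\langle\slashed p\otimes1\rangle=\frac{m_i(1+c)}4,\qquad
\langle\gamma_\mu\otimes\slashed p\gamma^\mu\rangle=m_i,\qquad
\langle\gamma_\mu\otimes\gamma^\mu\slashed p\rangle=-\frac{m_i(1-c)}2 .
\end{equation}
The term $(1\leftrightarrow2)$ contributes the same with $c\to-c$. Averaging
over $c$, we obtain
\begin{align}
I_i={}&2\,\Re\,\frac1{y_i^*F}\int_{-1}^1dc\;\tau_i(c),\label{I}\\
\tau_i={}&\frac{m_iy_i}{4(D_i+Q^2)}
\left[K(1+c)-\frac{2(3m^2-m_i^2)(1-c)}{D_i}\,G\right]\nonumber\\
&+\frac{e\,t_W}{Q^2+m_Z^2}\sum_j\frac{y_j}{D_j}
\left[\frac{m_i(1-c)}2Z_{ij}-m_jZ_{ij}^*\right].\label{tau}
\end{align}
The integrand is rational in $c$, so the integral is elementary. This completes
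the derivation of the line shape.

Two cancellations test the relative signs in (\ref{T}). The photon pole at
$c=1$ cancels between the two gauge diagrams. For a pure bino and $m_Z=0$, the
pole at $Q^2=-D_i$ cancels between the gauge and Yukawa diagrams precisely when
$y^2=2g'^2$, the supersymmetric relation.

\section{Mass Determination at Threshold}

We now estimate the shift $\delta m$ of the fitted mass when the two terms of
order $\delta$ in (\ref{g}) are present in the data but missing from the fit.
We work to first order in these terms and leave the normalization free. The
width and background are taken as known, and beamstrahlung is neglected. All
numbers follow directly from the formulas below; no simulation is involved.

Double Coulomb exchange can be absorbed into the leading term,
\begin{equation}
-w+\frac{\pi^2\alpha^2}{12w}\simeq-\sqrt{w^2-\frac{\pi^2\alpha^2}6}.
\end{equation}
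It is therefore indistinguishable from a mass shift
\begin{equation}\label{dmC}
\delta m_C=-\frac{\pi^2\alpha^2}{12}\,m ,
\end{equation}
for any choice of scan points and any beam spectrum.

The effect of the soft term depends on the scan. Put
$-E-i\Ge=\rho\,e^{-i\vartheta}$ with $0<\vartheta<\pi$. By (\ref{resum}) the
leading shape after ISR is $S=\rho^a\sin a\vartheta$ with $a=\frac12+\eta_0$.
The missing term changes $a$ by $\epsilon$. With
\begin{equation}
A=\frac{\partial\ln S}{\partial a}=\ln\rho+\vartheta\cot a\vartheta,\qquad
B=\frac{\partial\ln S}{\partial E}=\frac{a\sin[(1-a)\vartheta]}{\rho\sin a\vartheta},
\end{equation}
the fit must reproduce $\epsilon A$ by a constant minus $2B\,\delta m$. For two
points $E_1<E_2$ this gives
\begin{equation}\label{dmS}
\delta m_S=\frac\epsilon2\,\frac{A_2-A_1}{B_1-B_2}
\;\stackrel{E_{1,2}\gg\Ge}{\longrightarrow}\;
-\frac{2\alpha}{\pi a}\,\frac{E_1E_2}{E_2-E_1}\ln\frac{E_2}{E_1}.
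\end{equation}
A linearized least-squares fit to more points gives a weighted mean of the
two-point values. If all points satisfy $E\gg\Ge$, the shift is thus negative,
and its size lies between $2\alpha E_{\min}/\pi a$ and
$2\alpha E_{\max}/\pi a$, whatever the weights.

As a reference we take $m=137.7$~GeV and the end points $\sqrt s=276$ and
286~GeV of the scan in \cite{BFM}. We use $\Ge=0.39$~GeV, the width for a pure
bino with the LSP mass 69.7~GeV of \cite{BFMP}. For $\alpha=1/137$ one has
$a=0.618$ and
\[
A_1=-0.372,\quad A_2=1.235,\quad
B_1=0.717~\mbox{GeV}^{-1},\quad B_2=0.057~\mbox{GeV}^{-1}.
\]
Equations (\ref{dmC}) and (\ref{dmS}) then give
\begin{equation}
\delta m_C\simeq-6~\mbox{MeV},\qquad \delta m_S\simeq-11~\mbox{MeV},\qquad
\delta m\simeq-17~\mbox{MeV}.
\end{equation}

The statistical error of this scan is $(n_1^{-1}+n_2^{-1})^{1/2}/[2(B_1-B_2)]$
for event numbers $n_1,n_2$. It falls to 17~MeV for $n_1\approx2\times10^3$.
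With $80\%$ polarization the leading term gives about 0.3~pb at the lower
point. The shift therefore exceeds the statistical error once the luminosity
per point is above roughly 10~fb$^{-1}$. A fit with (\ref{main}) removes it and
also accounts for the terms of order $\delta^{3/2}$.

The first omitted terms are of order $\delta^2$. For example, a relative
correction $\alpha\beta^2$ with unit coefficient moves the mass by 0.4~MeV in
this scan. This suggests a remaining perturbative error of order 1~MeV, which
is an estimate and not a bound. Our result is inclusive. Cuts on the decay
electrons or on photons, and uncertainties of the beam spectrum, have to be
studied separately.

\section{$M_1$ Dependence}

The function $g$ does not depend on the neutralino sector, except through
$\Ge$. The gaugino mass enters the shape otherwise only through $f$ and $\phi$.
For a pure bino let $r=|M_1|^2/m^2<1$, $r_Z=m_Z^2/m^2$ and
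$\alpha'=g'^2/4\pi$. Expanding (\ref{born}) gives
\begin{equation}
f=\frac{8\pi\alpha'^2r}{m^2(1+r)^2}\left[1+\xi\beta^2+O(\beta^4)\right],\qquad
\xi=-\frac32+\frac{(1-3r)^2}{6(1+r)^2}.
\end{equation}
The slope $\xi$ stays between $-3/2$ and $-4/3$ over the whole range of $M_1$.

In the same limit $Z_{ij}$ drops out, and (\ref{I}) becomes
$I=-(1-J\sin^2\theta_W)/\Delta$ with
\begin{align}
J&=\frac12\int_{-1}^1dc\,\frac{(3m^2-|M_1|^2)\,m_Z^2}{(D+Q^2)(m_Z^2+Q^2)}\nonumber\\
&=\frac{(3-r)\,r_Z}{2(1-r)(1+r-r_Z)}\,\ln\frac{(1+r)(2-2r+r_Z)}{(3-r)\,r_Z}.
\end{align}
The phase is then
\begin{equation}
\phi=-\alpha'(1-r)\left(r+J\sin^2\theta_W\right).
\end{equation}
The integral $J$ increases with $r_Z$, and the limit $r_Z\to\infty$ gives
$(1-r)J\leq\frac32\ln3$. For $\alpha'=0.0102$ and $\sin^2\theta_W=0.231$ it
follows that $|\phi|<0.007$ for all $|M_1|<m$. At the reference point $J=0.69$
and $\phi=-0.003$. For $E\gg\Ge$ the phase acts like a mass shift $\phi\Ge/2$,
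here $-0.6$~MeV.

With the normalization and the width fitted, the mass measurement therefore
needs only a rough value of $M_1$. The converse determination of $M_1$ from the
rate \cite{BFM} requires the constant $C$, and we do not improve on it here.
For that purpose $C$ can be fixed by matching (\ref{main}) at $\Ge=0$ to the
one-loop cross section of \cite{FMZ2}.

\end{document}
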